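# Linear Potentials, Thick Disks and the Extent of Flat Rotation Curves

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain in closed form the rotation curve of an exponential disk of finite thickness whose stars interact through the potential $V(r)=-\beta/r+\gamma r/2$. The disk has positive density, an exactly exponential face-on surface density, and an exactly exponential distribution of mass with height. Its scale height may take any value up to its scale length, and the formulas of Mannheim and Freeman are recovered at zero thickness. We then prove a sharp limit on flatness that needs no mass model. In any axisymmetric galaxy whose density decreases outward at each height, the rotation curve must begin to rise again within a distance $x_*(2\beta/\gamma)^{1/2}$ of its first maximum, where $x_*=1.377\ldots$ solves $x\,\mathrm{Shi}\,x=\cosh x$. An explicit disk shows that this constant cannot be lowered.

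## (1) Introduction

A law of gravity is tested on galactic scales only after it has been summed over an extended distribution of matter. It is therefore useful to have exact sums for realistic distributions, and also to know which conclusions do not depend on the distribution at all. We address both questions for the potential

$$V(r)=-\beta/r+\gamma r/2,\qquad \beta,\gamma>0, \tag{1}$$

which Mannheim and Kazanas (1989) associated with a star in conformal gravity. Whether massive particles in that theory respond to the linear term has been disputed (see Hobson and Lasenby (2021)). Here we take Eq. (1) as the law of force, with $c=1$.

Mannheim (1992) summed Eq. (1) over a razor-thin disk with surface density $\Sigma(R)=\Sigma_0e^{-\alpha R}$. Put $R_0=1/\alpha$, $N=2\pi\Sigma_0R_0^2$, $v_0^2=N\beta/R_0$, $\eta=\gamma R_0^2/\beta$ and $y=\alpha r/2$. His result is

$$v^2/v_0^2=T_0+2\eta y^2I_1(y)K_1(y),\qquad T_0=2y^2[I_0(y)K_0(y)-I_1(y)K_1(y)], \tag{2}$$

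where $T_0$ is the Newtonian curve of Freeman (1970).

For thick exponential disks the available expressions are integrals to be evaluated numerically (Casertano (1983), Mannheim (1993, 2006)). Even in the Newtonian case, the analytic alternatives give up the exponential surface density. Smith et al. (2015) approximate it with three Miyamoto–Nagai disks, and Dehnen and Jafaritabar (2025) obtain a nearly exponential vertical profile on a radial profile of Kuzmin type. The exact models of An (2026) have zero thickness. In Sec. (2) we extend Eq. (2) to a thick disk, in a form that to our knowledge is new even for $\gamma=0$.

Mannheim (1992) also suggested that flatness is only an intermediate phenomenon, and Mannheim (1993) examined its range by varying $\eta$ in Eq. (2). This leaves open how much longer a plateau some other distribution of matter, luminous or not, could produce. (The limiting radius discussed by Nandi and Bhadra (2012) is a different effect, due to a global quadratic potential.) In Secs. (3) and (4) we find the optimal universal bound for galaxies whose density decreases outward.

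## (2) The Potential of a Thick Exponential Disk

Let a hat denote the two-dimensional Fourier transform at fixed $z$, so that $\hat\Sigma=N\alpha^3/q^3$ with $q=(k^2+\alpha^2)^{1/2}$. A density with face-on projection $\Sigma$ has $\hat\rho(k,z)=\hat\Sigma(k)f_k(z)$, where $\int f_k\,dz=1$. We use the standard integrals

$$(r^2+z^2)^{-1/2}=\int_0^\infty dk\,J_0(kr)e^{-k|z|},\qquad \partial_r(r^2+z^2)^{1/2}=\int_0^\infty \frac{dk}{k}J_1(kr)(1+k|z|)e^{-k|z|}.$$

They give the rotational velocity in the plane $z=0$ as

$$v^2(r)=N\alpha^3r\int_0^\infty dk\,\frac{J_1(kr)}{q^3}\Big[\beta kF_\beta+\frac{\gamma}{2k}F_\gamma\Big], \tag{3}$$

with $F_\beta=\int f_k\,e^{-k|z|}dz$ and $F_\gamma=\int f_k\,(1+k|z|)e^{-k|z|}dz$. The thin disk of Eq. (2) has $F_\beta=F_\gamma=1$.

Now choose a scale height $z_0=1/\lambda$ with $\epsilon=z_0/R_0\le1$. We spread each element of an auxiliary thin disk $\sigma$ into a spherical cloud:

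$$\rho(\mathbf x)=\int d^2R'\,\sigma(R')\,\frac{\lambda^2e^{-\lambda|\mathbf x-\mathbf R'|}}{4\pi|\mathbf x-\mathbf R'|},\qquad \sigma(R)=\Sigma_0e^{-\alpha R}\Big(1-\epsilon^2+\frac{\epsilon^2}{\alpha R}\Big). \tag{4}$$

This density is positive. Convolution is a familiar way of building galactic models (e.g. Long and Murali (1992)). Here $\sigma$ has been chosen to cancel the radial spreading exactly. Indeed, with $p=(k^2+\lambda^2)^{1/2}$ we have $\hat\sigma=\hat\Sigma p^2/\lambda^2$, and the cloud has transform $\lambda^2e^{-p|z|}/2p$. Hence $f_k=pe^{-p|z|}/2$, and

$$\int\rho\,dz=\Sigma_0e^{-R/R_0},\qquad \int\rho\,d^2R=\frac{N}{2z_0}e^{-|z|/z_0}. \tag{5}$$

Both profiles are exactly exponential, although $\rho$ is not their product. Since $(p+k)(p-k)=\lambda^2$,

$$F_\beta=\frac{p}{p+k}=\frac{p^2-kp}{\lambda^2},\qquad F_\gamma=1-\frac{k^2}{(p+k)^2}=1-\frac{k^2}{\lambda^2}(2F_\beta-1). \tag{6}$$

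To perform the $k$ integration we need, for $m\ge0$ and $y_\pm=(m\pm\alpha)r/2$,

$$G_m(r)\equiv\int_0^\infty\frac{dk\,kJ_0(kr)}{q\,(k^2+m^2)^{1/2}}=I_0(y_-)K_0(y_+). \tag{7}$$

This inverts a tabulated transform (Gradshteyn and Ryzhik (2007), Sec. 6.522), and may be checked as follows. For $b>|\mathbf a|$ the transform of $e^{\mathbf a\cdot\mathbf x}K_0(br)$ is $2\pi/[b^2+(\mathbf k+i\mathbf a)^2]$. Averaging over the direction of $\mathbf a$ shows that $I_0(ar)K_0(br)$ has transform $2\pi[(k^2+b^2-a^2)^2+4a^2k^2]^{-1/2}$. Taking $a=|m-\alpha|/2$ and $b=(m+\alpha)/2$ gives Eq. (7) for $m>0$, and $m=0$ follows by dominated convergence.

The operator $\mathcal D=1-(\lambda^2-\alpha^2)\alpha^{-1}\partial_\alpha$ satisfies $\mathcal Dq^{-1}=p^2/q^3$. The Newtonian potential in the plane is therefore

$$V_\beta(r)=-N\beta\alpha^3\int_0^\infty dk\,\frac{J_0(kr)F_\beta}{q^3}=-v_0^2\epsilon^2\,\mathcal D(G_0-G_\lambda), \tag{8}$$

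where

$$\epsilon^2\mathcal DG_m=\epsilon^2I_0(y_-)K_0(y_+)+(1-\epsilon^2)\,y\,[I_1(y_-)K_0(y_+)+I_0(y_-)K_1(y_+)]. \tag{9}$$

We apply $-r\partial_r$ to Eq. (9), using $(xI_1)'=xI_0$, $(xK_1)'=-xK_0$ and $y_+-y_-=2y$. The result is

$$\begin{aligned}\Psi_m={}&2(1-\epsilon^2)y^2[I_0(y_-)K_0(y_+)+I_1(y_-)K_1(y_+)]\\&+\epsilon^2[y_+I_0(y_-)K_1(y_+)-y_-I_1(y_-)K_0(y_+)].\end{aligned} \tag{10}$$

The Newtonian part of $v^2/v_0^2$ is thus $\Psi_0-\Psi_\lambda$.

The linear part needs no further integration. By Eqs. (3) and (6), it equals its thin disk value minus $\frac12\eta\epsilon^2[2(\Psi_0-\Psi_\lambda)-T_0]$. We arrive at our first result,

$$\boxed{\;\frac{v^2(r)}{v_0^2}=(1-\eta\epsilon^2)(\Psi_0-\Psi_\lambda)+\frac{\eta\epsilon^2}{2}T_0+2\eta y^2I_1(y)K_1(y)\;} \tag{11}$$

in which $y_\pm=\pm y$ in $\Psi_0$, and $y_\pm=y(1\pm\epsilon)/\epsilon$ in $\Psi_\lambda$. Equation (11) is exact for all $0<z_0\le R_0$.

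Two limits provide checks. As $\epsilon\to0$ at fixed $r$, Eq. (11) becomes Eq. (2) with the correction $-\epsilon\,\alpha re^{-\alpha r}+O(\epsilon^2)$. At large $r$ it gives

$$v^2\simeq N\beta/r+N\gamma r/2-N\gamma(3R_0^2+2z_0^2)/4r,$$

which agrees with the multipole expansion for $\langle R^2\rangle=6R_0^2$ and $\langle z^2\rangle=2z_0^2$.

Fits often use a separable density $\Sigma(R)f(z)$, and we can bound the difference between its curve and Eq. (11) at all radii. If $\phi(k)$ vanishes at $0$ and $\infty$, integration by parts and $|J_0|\le1$ give

$$\Big|r\int_0^\infty\phi\,J_1(kr)\,dk\Big|\le\mathrm{Var}\,\phi, \tag{12}$$

where Var denotes total variation.

First take $f=f_0=\lambda e^{-\lambda|z|}/2$, for which $p$ is replaced by $\lambda$ in the first expression for each of $F_\beta$ and $F_\gamma$ in Eq. (6). With $x=k/\lambda$ and $s=(1+x^2)^{1/2}$, the Newtonian and linear differences in $v^2/v_0^2$ have the form in Eq. (12), with

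$$\phi_\beta=\epsilon^2\frac{k^3}{q^3}\,\frac{x}{(1+s)(1+x)(s+x)},\qquad \phi_\gamma=\frac{\eta\epsilon^4}{2}\frac{k^3}{q^3}\,\frac{(1+x)^{-1}+(s+x)^{-1}}{(1+s)(1+x)(s+x)}.$$

The function $\phi_\beta$ is log-concave in $\ln k$ and at most $\epsilon^2/8$, so its variation is at most $\epsilon^2/4$. In $\phi_\gamma$ the factor $k^3/q^3$ rises from 0 to 1 and the last factor falls from 1 to 0, so its variation is at most $\eta\epsilon^4$.

Next let $f$ be any normalized profile with $\langle|z|\rangle=z_0$, and put $D(u)=\int\max(|z|-u,0)(f-f_0)\,dz$. Taylor's formula gives $\int\psi(|z|)(f-f_0)\,dz=\int_0^\infty\psi''D\,du$. The additional differences therefore have

$$\phi_\beta=\alpha^2\frac{k^3}{q^3}\int_0^\infty e^{-ku}D\,du,\qquad \phi_\gamma=-\frac{\eta\alpha^4k}{2q^3}\int_0^\infty(1-ku)e^{-ku}D\,du.$$

The variation of $k^3e^{-ku}/q^3$ is at most 2. Since $\max(k/q^3)<0.39/\alpha^2$, that of $k(1-ku)e^{-ku}/q^3$ is less than $2/\alpha^2$. The curve $v_f$ of the separable disk thus obeys

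$$\frac{|v_f^2(r)-v^2(r)|}{v_0^2}\le\frac{\epsilon^2}{4}+\eta\epsilon^4+(2+\eta)\alpha^2\int_0^\infty|D|\,du. \tag{13}$$

For a given profile shape this is of second order in the thickness, whereas Eq. (2) is in error at first order.

For $f=\mathrm{sech}^2(z/z_s)/2z_s$ we have $z_0=z_s\ln2$. Because $f/f_0$ is log-concave in $|z|$, $D''$ has the sign pattern $-,+,-$. Also $D$ and $D'$ vanish at both ends, so $D\le0$ and $\int|D|\,du=z_s^2(\ln^22-\pi^2/24)$. For the values $z_s=R_0/5$ and $\eta=0.044$ that Mannheim (1992) used for NGC3198, the right side of Eq. (13) is below $0.011$. The first order error of Eq. (2) reaches $0.05$.

## (3) The Rotation Curve of a General Galaxy

We now allow any nonzero axisymmetric density $\rho(R,z)\ge0$ with finite mass and first moment that is non-increasing in $R$ at each $z$. Razor-thin components are permitted. This class contains Eq. (4), the usual separable disks, spherical and flattened bulges and halos, and all their sums. We write $v^2=r\,\partial_rV(r,0)$ and measure lengths in units of

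$$r_c=(2\beta/\gamma)^{1/2},$$

so that $\gamma=2\beta$. On the range $0<r<L$ under study we assume that $v^2$ is continuously differentiable and of bounded variation.

We first reduce the problem to one dimension. For thin Newtonian disks this step is the known Abel transform method (Cuddeford (1993), Binney and Tremaine (2008)). For $z\ge0$ we have

$$(x^2+z^2)^{-1/2}=\frac12\int_0^{2\pi}c_z(x\cos\theta)\,d\theta,\qquad (x^2+z^2)^{1/2}=\frac14\int_0^{2\pi}g_z(x\cos\theta)\,d\theta, \tag{14}$$

with

$$c_z(t)=\frac{z}{\pi(t^2+z^2)},\qquad g_z(t)=\frac2\pi\Big[z+t\arctan\frac tz\Big],$$

and $c_0=\delta(t)$, $g_0=|t|$. The first identity is elementary. The second holds at $z=0$, and its $z$ derivative reduces to the first because $\partial_zg_z=2zc_z$.

Let $P_z(t)=\int\rho((t^2+s^2)^{1/2},z)\,ds$ be the edge-on profile at height $z$. With $*$ denoting convolution in $t$, define

$$A=\int dz\,P_z*c_{|z|},\qquad M=\frac12\int dz\,P_z*g_{|z|}',\qquad B=M'. \tag{15}$$

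The functions $P_z$, $c_z$ and $g_z''=4z^3/[\pi(t^2+z^2)^2]$ are non-negative, even, and non-increasing in $|t|$. So are their convolutions, and hence so are $A$ and $B$. Moreover $M(0)=0$, and $M>0$ for $t>0$. For a thin disk, $A$ and $B$ both equal the edge-on profile.

Summing Eq. (14) over the sources gives $V(r,0)=\int_0^{2\pi}U(r\cos\theta)\,d\theta$, where $U$ is even and $U'=\beta(M-A')/2$. Hence

$$v^2(r)=2\beta\int_0^r\frac{t\,h(t)\,dt}{(r^2-t^2)^{1/2}},\qquad h=M-A'\ge M>0. \tag{16}$$

Abel inversion yields

$$\pi\beta\,h(t)=\int_0^t\frac{dv^2(r)}{(t^2-r^2)^{1/2}}. \tag{17}$$

Here and below, the measure $dv^2$ includes a jump $v^2(0+)\ge0$ at the origin. Equation (17) shows that $h$, a priori only a positive measure, is continuous on $0<t<L$. Thus $A$ is continuously differentiable there.

With $\mathrm{Shi}\,x=\int_0^x(\sinh t/t)\,dt$, introduce

$$C(x)=x\,\mathrm{Shi}\,x-\cosh x=x\int_0^x\frac{\cosh t-1}{t^2}\,dt-1=\sum_{n\ge1}\frac{x^{2n}}{(2n-1)(2n)!}-1. \tag{18}$$

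This function is increasing, with $C'=\mathrm{Shi}$. The series places its single positive zero at $x_*=1.377\ldots$, and we shall use only $1.37<x_*<1.38$.

For $x_*\le\ell<L$ put $Q=\cosh\ell+C(\ell)/5$. We integrate $h\sinh t$ by parts, noting that $tA(t)\to0$ at the origin because $A$ is monotone and integrable. This gives

$$Q\,h(\ell)-\int_0^\ell h\sinh t\,dt=-QA'(\ell)+A(\ell)\sinh\ell+E(\ell), \tag{19}$$

where

$$E(\ell)=\int_0^\ell(B-A)\cosh t\,dt+\frac15C(\ell)M(\ell). \tag{20}$$

The first two terms on the right of Eq. (19) are non-negative. We now prove that $E(\ell)\ge0$ for all $\ell\ge x_*$.

Each $P_z$ is a positive superposition of boxes, equal to 1 for $|t|<s$ and 0 otherwise. By linearity it suffices to treat one box at one height. For $z=0$ we have $B=A$, and the claim is immediate. For $z>0$ put $\vartheta_\pm=\arctan[(t\pm s)/z]$. Then Eq. (15) gives

$$\pi M=(t+s)\vartheta_+-(t-s)\vartheta_-,\qquad \pi(B-A)=\frac{z(t+s)}{(t+s)^2+z^2}-\frac{z(t-s)}{(t-s)^2+z^2}. \tag{21}$$

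We show first that $E(x_*)\ge0$. By Eq. (21), $E(x_*)=z\Phi/\pi$ with

$$\Phi(s,z)=\mathrm{Re}\int_{-x_*}^{x_*}\frac{\cosh t\,dt}{s+iz-t}.$$

This function is harmonic in the quadrant $s,z>0$. It vanishes at $s=0$ and at infinity, is positive on $z=0$ for $s>x_*$, and tends to $+\infty$ at the point $(x_*,0)$. On the remaining part of the boundary, $z=0$ and $s<x_*$, it equals

$$\cosh s\,\ln\frac{x_*+s}{x_*-s}-2s\int_0^{x_*}\frac{\cosh t-\cosh s}{t^2-s^2}\,dt. \tag{22}$$

Since $(i+j)!\ge i!\,j!$, the integrand satisfies

$$\frac{\cosh t-\cosh s}{t^2-s^2}=\sum_{m,n\ge0}\frac{t^{2m}s^{2n}}{(2m+2n+2)!}\le\cosh s\,\frac{\cosh t-1}{t^2}.$$

By Eq. (18), the integral in Eq. (22) is then at most $(\cosh s)/x_*$. The logarithm is at least $2s/x_*$, so Eq. (22) is non-negative. The minimum principle gives $\Phi\ge0$ throughout the quadrant.

We show next that $E$ is non-decreasing for $\ell\ge x_*$. In that range $C\ge0$, so $\mathrm{Shi}\,\ell\ge(\cosh\ell)/\ell$, and

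$$E'(\ell)\ge\cosh\ell\,\Big[B-A+\frac{M}{5\ell}\Big]_{t=\ell}.$$

Put $\chi=\vartheta_++\vartheta_-$ and $\omega=\vartheta_+-\vartheta_-$, both of which lie in $(0,\pi)$. Then $s/t=\sin\omega/\sin\chi$, and Eq. (21) becomes $\pi(B-A)=\cos\chi\sin\omega$ and $\pi M/t=\omega+\chi\sin\omega/\sin\chi$. Using $\omega\ge\sin\omega$ we find

$$\pi\Big[B-A+\frac{M}{5t}\Big]\ge\frac{\sin\omega}{\sin\chi}\Big[\frac{\sin2\chi}{2}+\frac{\chi+\sin\chi}{5}\Big].$$

The right side is plainly positive for $\chi\le\pi/2$. For $\chi>\pi/2$ it is positive because $\chi+\sin\chi>1+\pi/2>5/2$. This proves that $E(\ell)\ge0$.

Finally we insert Eq. (17) into the left side of Eq. (19). Every galaxy in our class is then seen to obey

$$\int_0^\ell w_\ell(r)\,dv^2(r)\ge\pi\beta A(\ell)\sinh\ell\ge0,\qquad x_*\le\ell<L, \tag{23}$$

where, with $b=(\ell^2-r^2)^{1/2}$ and $S(t)=\sinh t/t$,

$$w_\ell(r)=\frac Qb-\int_0^bS\big((r^2+s^2)^{1/2}\big)\,ds. \tag{24}$$

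The integral in Eq. (23) involves only the rotation curve inside $\ell$ and the length $r_c$.

## (4) Linear Potentials and the Extent of Flat Rotation Curves

To use Eq. (23) we must locate the sign change of $w_\ell$. The function $S((r^2+s^2)^{1/2})$ satisfies $(\nabla^2+\partial_s^2-1)S=0$, where $\nabla^2=r^{-1}\partial_r\,r\,\partial_r$. Differentiating Eq. (24) therefore gives

$$(\nabla^2-1)w_\ell=\frac{Q(2\ell^2+r^2)}{b^5}+\frac{\ell\sinh\ell}{b^3}-\frac{C(\ell)}{5b}. \tag{25}$$

Comparison of power series shows that $C(\ell)\le3S(\ell)$. Since $b\le\ell$, Eq. (25) is positive. It follows that

$$[r(I_0w_\ell'-I_0'w_\ell)]'=rI_0(\nabla^2-1)w_\ell>0,$$

so $w_\ell(r)/I_0(r)$ is strictly increasing on $0\le r<\ell$. Thus $w_\ell$ has at most one zero, and is negative before it and positive after it. Also $w_\ell(0)=-4C(\ell)/5\ell$, so for $\ell=x_*$ the zero is at the origin.

We claim that for each $a>0$ there is an $\ell$ with $\max(a,x_*)<\ell<a+x_*$ and $w_\ell(a)=0$. At the lower end of this range $w_\ell(a)$ is positive or tends to $+\infty$. By continuity it suffices to show that it is negative at $\ell=a+x_*$, where $b^2=x_*^2+2ax_*$.

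Write $\cosh(a^2+u)^{1/2}=\sum_{n\ge0}\varphi_nu^n$. Expanding Eq. (24) gives

$$-b\,w_\ell(a)=\sum_{n\ge1}\frac{\varphi_nb^{2n}}{2n-1}-\cosh a-\frac{C(\ell)}5. \tag{26}$$

Here $\varphi_1=S(a)/2$ and $\varphi_2=[\cosh a-S(a)]/8a^2$. Every $\varphi_n$ is at least its value $1/(2n)!$ at $a=0$, and by Eq. (18) the sum equals 1 at $a=0$. We keep the increase of its first two terms, using $b^4\ge x_*^4+4a^2x_*^2$. The sum is then at least

$$1+x_*\sinh a+\frac{x_*^2}{2}[S(a)-1]+\frac{x_*^2}{6}[\cosh a-S(a)]\;\ge\;1+x_*\sinh a+\frac{x_*^2}{6}(\cosh a-1).$$

For $x\ge x_*$ we have $\mathrm{Shi}\,x\le(\cosh x)/x_*$, since the two sides agree at $x_*$ and the right side grows faster. Integration gives

$$C(\ell)\le(\sinh\ell-\sinh x_*)/x_*\le(e^{x_*}/x_*)\sinh a.$$

Using $\cosh a-1\le\sinh a$ in Eq. (26), we conclude that

$$-b\,w_\ell(a)\ge\Big(x_*-1+\frac{x_*^2}6-\frac{e^{x_*}}{5x_*}\Big)\sinh a>(0.68-0.59)\sinh a>0,$$

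which proves the claim.

Now suppose that $v$ is non-decreasing for $0<r<a$ and non-increasing for $a<r<L$, and assume that $L>a+x_*$.

If $a>0$, take the $\ell$ just found. Then $w_\ell\,dv^2\le0$ on both sides of $a$, so Eq. (23) forces $dv^2$ to vanish away from $r=a$. As $v^2$ is continuous at $a$, it vanishes on all of $(0,\ell)$. This contradicts Eq. (16).

If $a=0$, take $\ell=x_*$. Equation (23) now forces $v$ to be constant on $(0,x_*)$, with $A(x_*)=0$. Any matter off the plane would make $A$ positive everywhere, so the galaxy is a thin disk and $A=B=0$ beyond $x_*$. Thus $h$ is constant for $t\ge x_*$. But Eq. (17) gives $\pi\beta h(t)\le v^2(0+)/t$ for $t<L$, with equality at $t=x_*$. This is again a contradiction.

Restoring units, we have our second result. *For any galaxy in the class of Sec. (3), if the rotation curve is non-decreasing out to a radius $a\ge0$ and non-increasing from $a$ to $L$, then*

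$$\boxed{\;L-a\le x_*\,(2\beta/\gamma)^{1/2},\qquad x_*=1.377\ldots\;} \tag{27}$$

To see that no smaller constant will do, return to units with $r_c=1$ and define for $0<t<x_*$

$$M(t)=\cosh t\,\mathrm{Shi}\,t+\sinh t\,\Big[\int_t^{x_*}\frac{\cosh s}{s}\,ds-\frac{\sinh x_*}{x_*}\Big]. \tag{28}$$

Direct differentiation gives $M-M''=1/t$, and $M(0+)=0$. The definition of $x_*$ gives $M(x_*)=1/x_*$ and $M'(x_*)=0$. The function $n=-M''=1/t-M$ therefore satisfies

$$n''=n+2/t^3,\qquad n(x_*)=0,\qquad n'(x_*)=-1/x_*^2.$$

Integrating inward from $x_*$ shows that $n$ is positive and decreasing. Set $n=0$ beyond $x_*$, and consider the thin disk

$$\Sigma(R)=\frac1\pi\int_R^\infty\frac{n(t)\,dt}{(t^2-R^2)^{1/2}}=\frac1\pi\int_0^\infty n(R\cosh\xi)\,d\xi. \tag{29}$$

It is non-negative and non-increasing, and has finite mass $N=2/x_*$. By Abel inversion its edge-on profile is $A=M'$ for $t<x_*$. Thus $h=1/t$, and Eq. (16) gives $v^2=\pi\beta$ on all of $0<r<x_*$. In physical units this disk has an exactly flat curve, $v^2=\pi N\gamma L/4$, out to $L=x_*r_c$. It attains equality in Eq. (27) with $a=0$. We do not claim that equality is attained for any given $a>0$.

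The bound does not involve the mass, the scale length, the thickness or the mass to light ratio. Unseen matter cannot evade it, provided that this matter obeys Eq. (1) and the total density decreases outward. For the NGC3198 parameters of Mannheim (1992), $\eta=0.044$ and $R_0=2.72$ kpc, the bound is 25 kpc. For the universal values $\beta=1.48\times10^5$ cm and $\gamma=5.42\times10^{-41}\,\mathrm{cm}^{-1}$ of Mannheim and O'Brien (2012), it is 33 kpc. Conversely, a flat or falling stretch of length $L-a$ following the initial rise requires $\gamma/\beta\le3.8/(L-a)^2$.

Later versions of the theory add global terms $\gamma_0r/2-\kappa r^2$ to $v^2$ (Mannheim and O'Brien (2012)). A linear term with $\gamma_0>0$ adds a positive constant to $h$. This increases the left side of Eq. (19), so Eqs. (23) and (27) still hold. The quadratic term is not covered, and when it is present our results apply to $v^2+\kappa r^2$.

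Finally, Eq. (27) concerns a curve that does not rise at all between $a$ and $L$. A stretch that is flat only to within a few per cent may be longer, because it can include the beginning of the upturn. Such a curve is still constrained by Eq. (23), which fixes how much weighted outer rise must accompany a given inner rise.
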